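# Convex trace functions of noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the commutativity hypothesis from the theorem of Lieb and Pedersen on convex multivariable trace functions. Every continuous convex function $f$ on a cube in $\mathbb R^n$ extends to a function $F$ of $n$ arbitrary self-adjoint elements of a $C^*$-algebra, a locally uniform limit of noncommutative polynomials, such that $x\mapsto\tau(F(x))$ is convex for every finite trace $\tau$. If $f\ge0$, this holds for every lower semi-continuous trace. The same $F$ inherits log-convexity, root-convexity and $\ell$-convexity. We also show that, already in two variables, the extension cannot be chosen linear in $f$, and cannot in general satisfy Jensen's trace inequality on all tuples.

## 1. Introduction

Entropies, free energies and Schatten norms are built from traces of functions of self-adjoint operators, and much of their usefulness comes from convexity. For a convex function $f$ of one variable, the convexity of $x\mapsto\operatorname{Tr}f(x)$ goes back to von Neumann, and Petz [12] proved it for traces on von Neumann algebras.

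For $n$ variables taken from mutually commuting subalgebras, convexity was proved by Hansen [4] for matrices and by Pedersen [11] for $C^*$-algebras. Lieb and Pedersen [8] gave a short proof and extended the result to $\ell$-convexity. The strongest version known to us is due to Hansen and Pedersen [5]. It is a Jensen trace inequality for *abelian* tuples, those whose entries commute, and it gives convexity along every segment of such tuples.

The idea of [8], in the case of matrices, is the formula

$$\operatorname{Tr}f(x_1,\dots,x_n)=\sup_{\{\phi_j\}}\sum_j f\big((\phi_j,x_1\phi_j),\dots,(\phi_j,x_n\phi_j)\big),\tag1$$

where $\{\phi_j\}$ runs over the orthonormal bases. The right side is convex whether or not the $x_i$ commute, so it is easy to extend the trace function as a *number*. For powers of norms, such extensions also come from Pisier's vector-valued $L_p$-spaces [13].

Commutativity is needed to have an *operator* $f(x_1,\dots,x_n)$. One may therefore ask whether there is a functional calculus for arbitrary tuples, independent of the algebra and of the trace, for which the theorems of [8] remain true. Trace-convex noncommutative polynomials have been studied, for instance in [7], but we know of no result for a general convex $f$. We show that the answer is yes.

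Let $I=I_1\times\dots\times I_n$ be a cube, that is, a product of intervals. For a unital $C^*$-algebra $A$, let $A^I$ be the convex set of all self-adjoint tuples $x=(x_1,\dots,x_n)$ with $\operatorname{sp}x_i\subset I_i$.

A *noncommutative function* $F$ on $I$ assigns a self-adjoint element $F(x)\in A$ to every $A$ and every $x\in A^I$. We require that on each compact subcube it is a limit of noncommutative polynomials, uniformly in $A$ and $x$. Thus $F(x)$ lies in $C^*(1,x)$, depends continuously on $x$, and is preserved by homomorphisms. We say that $F$ *extends* $f$ if $F(x)=f(x)$ for all abelian $x$.

For a state $\omega$, write $\omega(x)=(\omega(x_1),\dots,\omega(x_n))\in I$, and put

$$Z_f(x)=\{y\in A_{\rm sa}\mid \omega(y)\ge f(\omega(x))\text{ for every state }\omega\text{ of }A\}.$$

Our main result, proved after Lemma 9, is

**2. Theorem (Noncommutative Convex Trace Functions).** *Every continuous convex function $f$ on a cube $I\subset\mathbb R^n$ extends to a noncommutative function $F$ with the following property. For every unital $C^*$-algebra $A$ and every finite trace $\tau$ on $A$, the function $x\mapsto\tau(F(x))$ is convex on all of $A^I$, and*

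$$\tau(F(x))=\inf\{\tau(y)\mid y\in Z_f(x)\}.\tag2$$

*If $f\ge0$, then $F\ge0$, and convexity holds for every lower semi-continuous trace, infinite values being allowed. In this case*

$$\tau(F(x))=\sup_{\delta>0}\ \inf\{\tau(y)\mid y\in Z_{(f-\delta)_+}(x)\}.\tag3$$

Restriction to commuting subalgebras gives [8, Theorem 2]. The other main theorem of [8] also survives, with the same $F$.

**3. Theorem ($\ell$-Convex Trace Functions).** *Let $e$ be a strictly increasing, strictly convex $C^2$-function with inverse $\ell$, and assume that $\ell'/\ell''$ is convex. If $f=e\circ g$, with $g$ continuous and convex on $I$, then $x\mapsto\ell(\tau(F(x)))$ is convex on $A^I$ for every tracial state $\tau$. If $\ell'/\ell''$ is homogeneous and $f\ge0$, the same holds for every nonzero semifinite lower semi-continuous trace.*

In one variable the map $f\mapsto f(x)$ is linear, and Jensen's trace inequality holds for all $x$. It is natural to ask for these two properties as well. Neither can be had.

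**4. Theorem (Two Obstructions).**

**(i)** *One cannot assign to every polynomial $f$ that is convex on $[-5,5]^2$ an extension $F_f$ with convex trace on $2\times2$ matrices, in such a way that $F_{f+g}=F_f+F_g$.*

**(ii)** *No extension $F$ of $f(\lambda)=\max(\lambda_1,\lambda_2,0)$ on $[-1,1]^2$ has convex trace on all matrix algebras and also satisfies $F(x)\ge x_1,\ x_2,\ 0$ for all pairs of matrices.*

Part (i) rules out the Weyl calculus and every other linear ordering rule. Part (ii) rules out an unrestricted Jensen inequality, see Remark 14.

Sections 5 and 6 fix the notation, and the key step is Lemma 7. Sections 10–12 contain a replacement for (1), the proof of Theorem 3, a Jensen inequality and examples. The obstructions are proved in the last part.

## 5. Traces and Free Products

Algebras and homomorphisms are unital. A *trace* is from now on a lower semi-continuous, additive, positively homogeneous map $\tau:A_+\to[0,\infty]$ with $\tau(a^*a)=\tau(aa^*)$. It acts term by term on norm convergent series of positive elements. The positive elements of finite trace span an ideal. On this ideal $\tau$ is linear, $\tau(ah)=\tau(ha)$ for all $a\in A$, and $\tau(ha)=\tau(h^{1/2}ah^{1/2})$ if $h\ge0$; see [10, 5.2].

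We call $\tau$ *semifinite* if $\tau(a)=\sup\{\tau(b)\mid 0\le b\le a,\ \tau(b)<\infty\}$ for all $a\ge0$. A densely defined trace on a non-unital algebra $A$ extends to a semifinite trace on its unitization, by $\tau(a)=\sup\{\tau(b)\mid b\in A_+,\ b\le a\}$. Hence the setting of [8] is included.

For a compact cube $K=K_1\times\dots\times K_n$, let $U_K$ be the universal $C^*$-algebra generated by a self-adjoint tuple $X$ with $\operatorname{sp}X_i\subset K_i$. It is the full free product of the algebras $C(K_i)$. Each $x\in A^K$ defines a homomorphism $U_K\to A$, written $z\mapsto z(x)$.

A noncommutative function on $I$ is the same as a family of self-adjoint elements $F_K\in U_K$, for compact cubes $K\subset I$, compatible with the quotient maps. Evaluation at the characters of $C^*(1,x)$ shows that $F$ extends $f$ as soon as $F(\lambda)=f(\lambda)$ for all scalar tuples $\lambda$.

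## 6. Majorants

Let $g$ be continuous and convex. The following facts are immediate from the definition of $Z_g(x)$ and the scalar Jensen inequality.

- **(a)** The set $\{(x,y)\mid y\in Z_g(x)\}$ is convex.
- **(b)** A unital positive map $\Phi$ sends $Z_g(x)$ into $Z_g(\Phi(x))$.
- **(c)** If $g=\max_j\alpha_j$ with $\alpha_j$ affine, then $y\in Z_g(x)$ if and only if $y\ge\alpha_j(x)$ for all $j$.
- **(d)** If $x$ is abelian, then $g(x)\in Z_g(x)$.

For $a,b\in A_+$ write $a\preceq b$ if there is a $d\in A_+$ such that $\tau(a)+\tau(d)=\tau(b)$ for *every* trace $\tau$ on $A$. This is a variant of the order of Cuntz and Pedersen [3]. It is transitive and respects sums and positive multiples. Moreover, $a\le b$ implies $a\preceq b$, and $uau^*\preceq\|u\|^2a$.

Finitely many self-adjoint elements rarely have a least upper bound. The next lemma gives an almost least one for the order $\preceq$. For a single matrix trace, the underlying duality is that of Holevo [6] and Yuen, Kennedy and Lax [15] in quantum state discrimination. The perturbation used in the proof is that of Barnett and Croke [2].

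**7. Lemma.** *Let $a_1,\dots,a_m$ be self-adjoint elements of a $C^*$-algebra $U$, let $0<\varepsilon<1$, and put $b=\sum_j(a_j-\varepsilon)_+$. There are $z,d,q_1,\dots,q_m\in U_+$, with $z\ge a_j-4\varepsilon$ for all $j$ and $\sum q_j\le1+\varepsilon$, such that:*

**(i)** *For each trace $\tau$ on $U$, either $\tau(b)=\tau(d)=\infty$, or all $\tau(q_j)$ are finite and*

$$\tau(z)+\tau(d)=\sum_j\tau(q_ja_j).$$

**(ii)** *If $\pi:U\to A$ is a homomorphism and $y\in A_+$ satisfies $y\ge\pi(a_j)$ for all $j$, then $\pi(z)\preceq(1+\varepsilon)y$.*

*Proof.* Let $\mathfrak m_+$ be the set of $h\in U_+$ with $h\preceq rb$ for some $r>0$. It is a hereditary cone, stable under $h\mapsto uhu^*$. Hence its span $\mathfrak m$ is a self-adjoint ideal with positive part $\mathfrak m_+$.

Let $\kappa:\mathbb R\to[0,1]$ be the continuous function with $\kappa(s)s=(s-\varepsilon)_+$ and $\kappa(0)=0$. For self-adjoint $h$ we have

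$$h\le k\quad\Longrightarrow\quad(h-\varepsilon)_+=\kappa(h)^{1/2}h\,\kappa(h)^{1/2}\le\kappa(h)^{1/2}k\,\kappa(h)^{1/2}.\tag4$$

In particular, $(h-\varepsilon)_+\in\mathfrak m_+$ whenever $h$ is dominated by an element of $\mathfrak m_+$.

Put $c_j=a_j-2\varepsilon$ and $\eta=\varepsilon/2m$. Consider the nonempty convex sets

$$\mathcal P=\Big\{(p_j)\in\mathfrak m_+^m\ \Big|\ \sum p_j\le1\Big\},\qquad \mathcal Z=\{z\in\mathfrak m_+\mid z\ge a_j-4\varepsilon\text{ for all }j\}.$$

We claim that there are $(p_j)\in\mathcal P$, $z\in\mathcal Z$ and $d_0\in\mathfrak m_+$ such that

$$\tau(z)+\tau(d_0)=\sum_j\tau(p_jc_j)+\eta\,\tau(b)\qquad\text{whenever }\tau(b)<\infty.\tag5$$

Each self-adjoint $h\in\mathfrak m$ defines a real function $\hat h(\tau)=\tau(h)$ on the traces with $\tau(b)<\infty$. These functions form a vector space. By the definition of $\mathfrak m_+$, the function $\hat b$ is an order unit for the cone $\{\hat h\mid h\in\mathfrak m_+\}$.

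If the claim fails, this cone is disjoint from the convex set of functions $\tau\mapsto\sum\tau(p_jc_j)+\eta\tau(b)-\tau(z)$. The Hahn–Banach theorem then gives a separating functional. We regard it as a positive linear functional $\varphi$ on $\mathfrak m$, normalized by $\varphi(b)=1$, and we have

$$\gamma+\eta\le\varphi(z)\quad\text{for all }z\in\mathcal Z,\qquad\text{where }\ \gamma=\sup_{\mathcal P}\sum_j\varphi(p_jc_j).\tag6$$

Since $\varphi(h)$ depends only on $\hat h$, it satisfies the trace identities of section 5. We shall use no continuity of $\varphi$.

For $(p_j)\in\mathcal P$ and $p=\sum p_j$, the inequality $c_j+\varepsilon\le(a_j-\varepsilon)_+$ gives

$$\sum_j\varphi(p_jc_j)+\varepsilon\varphi(p)\le\varphi(b)=1.$$

Thus $0\le\gamma\le1$. Let $L=1+\max\|c_j\|$ and $0<t\le\varepsilon/L$. Choose $(p_j)\in\mathcal P$ with $\sum\varphi(p_jc_j)\ge\gamma-t^2$. Then $\varphi(p)\le2/\varepsilon$. Put

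$$s=\tfrac12\sum_j(p_jc_j+c_jp_j)\in\mathfrak m,\qquad C=\tfrac12+L/\varepsilon.$$

If $v\in U$ and $0\le v\le1$, the elements $p_j'=(1-tv)p_j(1-tv)$ form a member of $\mathcal P$. Expanding,

$$\gamma\ge\sum_j\varphi(p_j'c_j)\ge\gamma-t^2-2t\varphi(vs)-Lt^2\varphi(p)\ge\gamma-2t\varphi(vs)-2Ct^2.$$

Hence $-\varphi(vs)\le Ct$. Taking $v=1-\kappa(s)$ we get

$$\varphi((s-\varepsilon)_+)=\varphi(s)-\varphi(vs)\le\gamma+Ct.\tag7$$

If also $v\in\mathfrak m$, we may add $1-(1-tv)^2=2tv-t^2v^2$ to one of the $p_j'$ and stay in $\mathcal P$. The same computation then gives

$$2\varphi(v(c_j-s))\le2Ct+Lt\,\varphi(v).$$

By (4), the element $w_j=(c_j-s-\varepsilon)_+$ lies in $\mathfrak m_+$. Its norm is at most $R=(m+1)L$. For $v=w_j/R$ we have $v(c_j-s)\ge\varepsilon v$. Since $Lt\le\varepsilon$, it follows that

$$\varphi(w_j)\le2RCt/\varepsilon.\tag8$$

Now $z=(s-\varepsilon)_++\sum_j w_j$ lies in $\mathfrak m_+$, and $z\ge(s-\varepsilon)+(c_j-s-\varepsilon)=a_j-4\varepsilon$. So $z\in\mathcal Z$. By (7) and (8), $\varphi(z)\le\gamma+(1+2mR/\varepsilon)Ct$. For small $t$ this contradicts (6), and (5) is proved.

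With the elements from (5), set

$$q_j=p_j+2\eta\,\kappa(a_j),\qquad d=d_0+2\varepsilon\sum_j p_j+\eta b.$$

Then $\sum q_j\le1+\varepsilon$. Also $q_j\in\mathfrak m_+$, because $\kappa(a_j)\le b/\varepsilon$. Assertion (i) now follows from (5) and $d\ge\eta b$.

To prove (ii) we suppress $\pi$ and put

$$d_1=\sum_j q_j^{1/2}(y-a_j)q_j^{1/2}+y^{1/2}\Big(1+\varepsilon-\sum_j q_j\Big)y^{1/2}\in A_+.$$

Let $\tau$ be a trace on $A$. If $\tau(b)<\infty$, then by (i)

$$(1+\varepsilon)\tau(y)=\sum_j\tau(q_ja_j)+\tau(d_1)=\tau(z)+\tau(d+d_1).$$

If $\tau(b)=\infty$, then $\tau(d)=\infty$. Also $\tau(y)=\infty$, since (4) gives $b\preceq my$. So the outer members are equal in this case too. $\square$

The next lemma is essentially due to Cuntz and Pedersen [3]. We include a proof.

**8. Lemma.** *Let $d\in U_+$ and $\varepsilon>0$, and assume that $\tau(d)<\varepsilon$ for every tracial state $\tau$. Then there is a $d'\in U_+$ with $\|d'\|\le2\varepsilon$ and $\tau(d')=\tau(d)$ for every trace $\tau$.*

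*Proof.* Let $N$ be the real span of the elements $ucu^*-c$, with $c$ self-adjoint and $u$ unitary. If $\varepsilon-d+N$ missed the open cone of positive invertible elements, a separating functional would give a tracial state with $\tau(d)\ge\varepsilon$. Hence there are finitely many $u_i,c_i$ with

$$d+\sum u_ic_iu_i^*\le b,\qquad b=\varepsilon+\sum c_i.$$

After adding scalars we may assume that $c_i\ge0$. Define positive maps

$$\Psi(a)=\sum u_ic_i^{1/2}b^{-1/2}a\,b^{-1/2}c_i^{1/2}u_i^*,\qquad\Theta(a)=\varepsilon\,b^{-1/2}a\,b^{-1/2}.$$

Then $d+\Psi(b)\le b$ and $\Theta(b)=\varepsilon$. Moreover, $\tau(\Psi(a))+\tau(\Theta(a))=\tau(a)$ for all $a\ge0$ and all traces.

Put $S_k=d+\Psi(d)+\dots+\Psi^{k-1}(d)$. By induction, $S_k\le b$ and $\tau(d)=\tau(\Theta(S_k)+\Psi^k(d))$. Therefore

$$d'=\frac1r\sum_{k=1}^r\big(\Theta(S_k)+\Psi^k(d)\big)\le\varepsilon+\frac br$$

has the required properties for large $r$. $\square$

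The last lemma is needed only for non-compact cubes.

**9. Lemma.** *Let $\pi:U\to U'$ be a surjective homomorphism. Suppose that $a\in U_+$ and $a'\in U'_+$ satisfy $\tau(\pi(a))=\tau(a')$ for all traces on $U'$. Then $a'$ has a lift $a''\in U_+$ with $\tau(a'')=\tau(a)$ for all traces on $U$.*

*Proof.* By Robert's theorem [14, Theorem 1(ii)], two positive elements that agree on all lower semi-continuous traces are Cuntz–Pedersen equivalent. That is, $\pi(a)=\sum v_i^*v_i$ and $a'=\sum v_iv_i^*$, with norm convergent series.

If $h\in U_+$ and $v^*v\le\pi(h)$, then $v$ has a lift $u$ with $u^*u\le h$ [10, 1.5.10]. We can therefore lift the $v_i$ successively to elements $u_i$ with $\sum_{i\le r}u_i^*u_i\le a$ for all $r$.

Divide the indices into consecutive finite blocks $B_k$ such that, for $k\ge2$, both $\sum_{B_k}v_i^*v_i$ and $\sum_{B_k}v_iv_i^*$ have norm less than $2^{-k}$. For $i\in B_k$ replace $u_i$ by $(1-e_k)u_i$, with $e_k$ far out in an approximate unit of $\ker\pi$. The inequalities $\sum_{i\le r}u_i^*u_i\le a$ persist, and the same norm bounds now hold for the $u_i$. So both series converge, and $a''=(a-\sum u_i^*u_i)+\sum u_iu_i^*$ is the required lift. $\square$

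*Proof of Theorem 2.* Assume first that $f\ge0$ and that $I=K$ is compact. For $k\ge0$ put

$$f_k=(f-2^{-k})_+,\qquad\varepsilon_k=2^{-k-4},\qquad\theta_k=1-2^{-k}.$$

By convexity and compactness there are finitely many affine functions $\alpha_j$, depending on $k$, such that on $K$

$$f-2^{-k}+4\varepsilon_k\le\max_j\alpha_j\le f-2^{-k-1}.$$

Apply Lemma 7 in $U_K$, with $a_j=\alpha_j(X)$ and $\varepsilon=\varepsilon_k$. We obtain $z_k\in(U_K)_+$ such that, for all $A$ and all $x\in A^K$,

$$z_k(x)\in Z_{f_k}(x),\qquad z_k(x)\preceq(1+\varepsilon_k)y\quad\text{for every }y\in Z_{f_{k+1}}(x).\tag9$$

In particular $z_k\preceq(1+\varepsilon_k)z_{k+1}$. Since $\theta_k(1+\varepsilon_k)\le\theta_{k+1}$, there are $d_k\in(U_K)_+$ with

$$\theta_k\tau(z_k)+\tau(d_k)=\theta_{k+1}\tau(z_{k+1})\qquad\text{for all traces }\tau\text{ on }U_K.$$

Let $\tau$ be a tracial state. Taking $y=\|f\|_\infty1$ in (9) gives $\tau(z_k)\le2\|f\|_\infty$. Moreover $z_k+2^{-k}\in Z_f(X)\subset Z_{f_{k+2}}(X)$, so (9) also gives $\tau(z_{k+1})\le(1+\varepsilon_{k+1})(\tau(z_k)+2^{-k})$. Hence

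$$\tau(d_k)\le\theta_{k+2}\big(\tau(z_k)+2^{-k}\big)-\theta_k\tau(z_k)<2^{-k}(2\|f\|_\infty+1).$$

By Lemma 8 we may choose the $d_k$ so that $\sum\|d_k\|<\infty$. (A similar summation of differences, for stable algebras, occurs in [14, Theorem 2].) Define

$$F=\sum_{k\ge0}d_k\in(U_K)_+.$$

Since $\theta_0=0$, every trace $\tau$ on any $A$ satisfies

$$\tau(F(x))=\lim_k\theta_k\,\tau(z_k(x)),\qquad x\in A^K.\tag{10}$$

Put $m_k(x)=\inf\{\tau(y)\mid y\in Z_{f_k}(x)\}$. These numbers increase with $k$, and (9) gives

$$m_k(x)\le\tau(z_k(x))\le(1+\varepsilon_k)\,m_{k+1}(x).$$

Thus $\tau(F(x))=\sup_k m_k(x)$, which is (3). Each $m_k$ is convex by 6(a), and therefore so is $\tau(F(x))$. Taking $A=\mathbb C$ in (3) gives $F(\lambda)=f(\lambda)$, so $F$ extends $f$. If $\tau$ is finite, (2) follows from the inclusions $Z_{f_k}(x)+2^{-k}\subset Z_f(x)\subset Z_{f_k}(x)$.

Next let $f\ge0$ on an arbitrary cube. Choose increasing compact cubes $K^{(r)}\subset I$ that eventually contain any given compact subset of $I$, and construct $F_r\in U_{K^{(r)}}$ as above. The right side of (3) does not involve the choice of subcube. Hence $F_r$ and the image of $F_{r+1}$ agree on all traces of $U_{K^{(r)}}$. By Lemma 9 we may successively replace $F_{r+1}$ by a positive lift of $F_r$ without changing any trace value. This compatible family is the required function.

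Finally, a general $f$ has the form $f_0+\alpha$, with $f_0\ge0$ convex and $\alpha$ affine. If $F_0$ is the extension of $f_0$, put $F(x)=F_0(x)+\alpha(x)$, and note that $Z_f(x)=Z_{f_0}(x)+\alpha(x)$. $\square$

The proof also yields the proper substitute for (1), with orthonormal bases replaced by partitions of unity.

**10. Proposition.** *If $\tau$ is finite, then*

$$\tau(F(x))=\sup\sum_j\tau(p_j)\,f\!\left(\frac{\tau(p_jx_1)}{\tau(p_j)},\dots,\frac{\tau(p_jx_n)}{\tau(p_j)}\right),\tag{11}$$

*the supremum being over finite families in $A_+$ with $\sum p_j=1$. Terms with $\tau(p_j)=0$ are omitted. If $f\ge0$ and $\tau$ is semifinite, (11) holds with the supremum over finite families with $\sum p_j\le1$ and $\tau(p_j)<\infty$.*

*Proof.* We prove the second statement, working on a compact subcube that contains the spectra. Call the supremum $S$, and let $\omega_j$ be the state $\tau(p_j\,\cdot\,)/\tau(p_j)$. For $y\in Z_{f_k}(x)$ we have

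$$\sum_j\tau(p_j)f_k(\omega_j(x))\le\sum_j\tau(p_jy)\le\tau(y).$$

Letting $k\to\infty$ gives $S\le\tau(F(x))$.

Conversely, fix $k$, and let $b$ and $q_j$ be the elements of Lemma 7 that belong to $z_k$. If $\tau(b(x))<\infty$, take $p_j=q_j(x)/(1+\varepsilon_k)$. Since $\alpha_j\le f$,

$$\tau(z_k(x))\le\sum_j\tau(q_j(x)\alpha_j(x))\le(1+\varepsilon_k)S.$$

If $\tau(b(x))=\infty$, then some $h=(\alpha_j(x)-\varepsilon_k)_+$ has infinite trace. By semifiniteness there are elements $0\le p\le h/\|h\|$ of arbitrarily large finite trace. They satisfy $p^{1/2}\alpha_j(x)p^{1/2}\ge\varepsilon_kp$, so $S\ge\varepsilon_k\tau(p)$, and hence $S=\infty$. In both cases $\tau(z_k(x))\le(1+\varepsilon_k)S$, and (10) gives $\tau(F(x))\le S$.

If $\tau$ is finite and $f\ge0$, adjoining $1-\sum p_j$ to a family does not decrease the sum. This proves the first statement for $f\ge0$. Adding an affine function $\alpha$ to $f$ adds $\tau(\alpha(x))$ to both sides, which gives the general case. $\square$

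*Proof of Theorem 3.* We use the scalar result [8, Lemma 8 and Remark 9]. It says that under our hypotheses the function

$$(\lambda^1,\dots,\lambda^m)\longmapsto\ell\Big(\sum_j t_jf(\lambda^j)\Big)$$

is convex on $I^m$ for all positive weights $t_j$ with sum $1$, and for arbitrary positive weights in the homogeneous case.

For a fixed family $(p_j)$, the points $\omega_j(x)$ depend linearly on $x$. Hence $\ell$ of the sum in (11) is a convex function of $x$. Since $\ell$ is increasing and continuous, $\ell(\tau(F(x)))$ is the supremum of these convex functions. Here $\ell(\infty)$ is read as a limit. $\square$

**11. Corollary.** *Let $\Phi:B\to A$ be a unital positive map, and let $x\in B^I$.*

**(i)** *If $f\ge0$, and $\sigma,\tau$ are traces with $\tau\circ\Phi\le\sigma$, then $\tau(F(\Phi(x)))\le\sigma(F(x))$.*

**(ii)** *If $x$ is abelian, then*

$$\varphi\big(F(\Phi(x))\big)\le\varphi\big(\Phi(f(x))\big)$$

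*for every positive functional $\varphi$ on $A$ that has the elements $\Phi(x_i)$ in its centralizer. If $f\ge0$, this also holds for every trace $\varphi$.*

*Proof.* The assertions about traces follow from (3), 6(b) and 6(d).

A functional $\varphi$ as in (ii) restricts to a finite trace on $C^*(1,\Phi(x))$, and we apply (11) in that algebra. The $p_j$ lie in the centralizer, so $\omega_j=\varphi(p_j\,\cdot\,)/\varphi(p_j)$ is a state on all of $A$. Hence $f(\omega_j(\Phi(x)))\le\omega_j(\Phi(f(x)))$. Multiply by $\varphi(p_j)$ and sum. $\square$

For bounded functionals and for traces, (ii) extends [5, Theorem 7] by dropping the assumption that $\Phi(x)$ is abelian. We do not treat the unbounded non-tracial weights allowed there.

## 12. Examples

The function $F$ is not unique, but its traces are determined by (2) and (3). Let $\tau$ be finite. In (i) and (ii) we may pass to the von Neumann algebra generated in the GNS representation.

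**(i)** If $f(\lambda)=g(\xi\cdot\lambda)$, then $\tau(F(x))=\tau(g(\xi\cdot x))$. Use $y=g(\xi\cdot x)$ in (2), and spectral projections of $\xi\cdot x$ in (11).

**(ii)** If $f(\lambda)=(\lambda_1^2+\lambda_2^2)^{1/2}$, then $\tau(F(x))=\tau(|T|)$, where $T=x_1+ix_2$. Use $y=\frac12(|T|+|T^*|)$ in (2). In (11), use spectral projections of a unitary $u$ with $T=u|T|$.

**(iii)** If $f=\max_j\alpha_j$, then $\operatorname{Tr}F(x)$ is the least trace of a matrix dominating all $\alpha_j(x)$. The minimizing matrix is the least upper bound in the sense of Audenaert and Mosonyi [1, Appendix A].

We now turn to the obstructions.

*Proof of Theorem 4(i).* Suppose such an assignment exists, and let $\operatorname{tr}$ be the normalized trace. Convexity and unitary invariance give two bounds.

- If $y$ is the diagonal part of $x$ in some orthonormal basis, then $\operatorname{tr}F_f(x)\ge\operatorname{tr}f(y)$.
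- If $x=\frac12(y+y')$, with $y,y'$ abelian pairs in the square, then $\operatorname{tr}F_f(x)\le\frac12\operatorname{tr}(f(y)+f(y'))$.

Let $u_1,u_2,u_3$ be unit vectors in $\mathbb R^2$ with sum $0$, and let $\xi_k$ be a unit vector orthogonal to $u_k$. Put

$$f_\pm(\lambda)=\max_k(\pm u_k\cdot\lambda),\qquad g_k(\lambda)=\tfrac{\sqrt3}2|\xi_k\cdot\lambda|.$$

The range of three real numbers is half the sum of their mutual distances. Using this, and omitting $u_k$ from the maximum, we find

$$f_++f_-=g_1+g_2+g_3,\qquad f_\pm(\lambda)\ge g_k(\lambda)\mp\tfrac12u_k\cdot\lambda.\tag{12}$$

Given $\eta>0$, there are polynomials $P_\pm,P_k$, convex on the square and within $\eta$ of $f_\pm,g_k$ there, with $P_++P_-=\sum P_k$. To find them, first convolve all five functions with one mollifier. Then add $3\delta|\lambda|^2$ to $f_\pm$ and $2\delta|\lambda|^2$ to each $g_k$, for a small $\delta>0$. Finally approximate four of the results in the $C^2$-norm, and define the fifth polynomial by the identity.

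With the Pauli matrices $\sigma_1,\sigma_3$, put $x(a)=(\sigma_1+a_1,\sigma_3+a_2)$ and $T_\pm(a)=\operatorname{tr}F_{P_\pm}(x(a))$. Let $b_k=\frac2{\sqrt3}u_k$, let $a$ be one of the seven points $0,\pm b_1,\pm b_2,\pm b_3$, and write $x=x(a)$.

The eigenvalues of $\xi_k\cdot x$ are $\xi_k\cdot a\pm1$, and $|\xi_k\cdot a|\le1$. So $\operatorname{tr}|\xi_k\cdot x|=1$. Apply the first bound in an eigenbasis of $\xi_k\cdot x$, and the second with $y=2(\xi_k\cdot x)\xi_k$ and $y'=2(u_k\cdot x)u_k$. This gives $\operatorname{tr}F_{P_k}(x)=\frac{\sqrt3}2+O(\eta)$. By additivity,

$$T_+(a)+T_-(a)=\tfrac{3\sqrt3}2+O(\eta).\tag{13}$$

The first bound and (12) also give $T_\mp(\pm b_k)\ge\frac{\sqrt3}2+\frac1{\sqrt3}-\eta$. By (13), then, $T_\pm(\pm b_k)\le\frac2{\sqrt3}+O(\eta)$. Since $b_1+b_2+b_3=0$, convexity yields

$$T_+(0)+T_-(0)\le\tfrac4{\sqrt3}+O(\eta).$$

As $\frac4{\sqrt3}<\frac{3\sqrt3}2$, this contradicts (13) for small $\eta$. $\square$

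For the second obstruction, call positive operators $(c_j,p_j)_{j=1}^3$ on a Hilbert space a *complementary system* if

$$c_jp_j=0,\qquad p_1+p_2+p_3=1,\qquad\|c_j\|\le\tfrac13.$$

Apart from the norm bound, these are the optimality conditions of [6, 15]. The next construction was suggested by Magajna's observation [9] that sums of products of positive operators lose all positivity in infinite dimensions.

**13. Lemma.** *On a separable Hilbert space there are complementary systems $(c_j,p_j)$ and $(c_j',p_j')$ such that $c_j'-c_j$ is nonzero and independent of $j$.*

*Proof.* Write $\operatorname{Re}T=(T+T^*)/2$ and $\operatorname{Im}T=(T-T^*)/2i$. Let $J$ be the $3\times3$ matrix with entries $J_{ab}=\delta_{ab}-\frac23$. Its eigenvalues are $1,1,-1$.

For $h=\operatorname{diag}(1,s,s^2)$, the matrix $\mu_{ab}=2J_{ab}/(h_{aa}+h_{bb})$ satisfies $\operatorname{Re}(h\mu)=J$. It is positive definite for large $s$, because $h^{1/2}\mu h^{1/2}\to\frac13$ as $s\to\infty$.

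On $H=\mathbb C^3\otimes\ell^2$ the operators $J\otimes1$ and $-J\otimes1$ are unitarily equivalent. After scaling $\mu$, we therefore obtain positive invertible operators $h_1,h_2$ and $\mu_1,\mu_2\ge2$ on $H$ with

$$\operatorname{Re}(h_1\mu_1)+\operatorname{Re}(h_2\mu_2)=0.\tag{14}$$

Let $r$ be the self-adjoint solution of the Lyapunov equation $\operatorname{Re}(h_1r)=-\operatorname{Im}(h_1h_2)$. For small $\delta>0$, consider the invertible self-adjoint operators on $H\oplus H$

$$w=\begin{pmatrix}\delta h_1&i\\-i&\delta h_2\end{pmatrix},\qquad M=\begin{pmatrix}\mu_1+\delta r&1\\1&\mu_2\end{pmatrix}>0.$$

We have

$$(wMw)_{12}=-1+i\delta\big(h_1(\mu_1+\delta r)+\mu_2h_2\big)+\delta^2h_1h_2,$$

and this is self-adjoint by (14) and the choice of $r$. As $\delta\to0$, the operator $wMw$ tends to $\left(\begin{smallmatrix}\mu_2&-1\\-1&\mu_1\end{smallmatrix}\right)$.

Define maps $H\to H\oplus H$ by

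$$E_1=\tbinom10,\quad E_2=\tbinom01,\quad E_3=\tbinom11,\qquad D_1=\tbinom01,\quad D_2=\tbinom10,\quad D_3=\tbinom1{-1}.$$

The ranges of $E_j$ and $D_j$ are orthogonal complements. Since the off-diagonal entries of $M$ and $wMw$ are self-adjoint, we can write

$$M=\sum_j E_jm_jE_j^*,\qquad wMw=\sum_j D_jn_jD_j^*$$

with self-adjoint $m_j,n_j$. As $\delta\to0$, both triples tend to $(\mu_1-1,\ \mu_2-1,\ 1)$, so they are positive for small $\delta$.

The operators $w_j=E_j^*wE_j$ equal $\delta h_1$, $\delta h_2$ and $\delta(h_1+h_2)$, so they are positive and invertible. Put

$$p_j=E_jm_jE_j^*,\quad p_j'=w^{-1}D_jn_jD_j^*w^{-1},\quad c_j'=wE_jw_j^{-1}E_j^*w,\quad c_j=c_j'-w.$$

Then $p_j,p_j',c_j'\ge0$ and $\sum p_j=\sum p_j'=M$. We have $c_j'p_j'=0$ because $E_j^*D_j=0$, and $c_jp_j=0$ because $c_jE_j=0$.

Since $c_jE_j=0$, positivity of $c_j$ need only be checked on the range of $D_j$. There

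$$D_j^*c_jD_j=(D_j^*wE_j)\,w_j^{-1}(E_j^*wD_j)-D_j^*wD_j.$$

The operator $D_j^*wE_j$ is within $O(\delta)$ of a nonzero scalar, $w_j^{-1}\ge(\delta\|h_1+h_2\|)^{-1}$, and $D_j^*wD_j=O(\delta)$. So $c_j\ge0$ for small $\delta$.

Finally, replace each $p_j$ and $p_j'$ by its image under $p\mapsto M^{-1/2}pM^{-1/2}$. Replace each $c_j$ and $c_j'$ by its image under $c\mapsto tM^{1/2}cM^{1/2}$, with $t>0$ small. $\square$

*Proof of Theorem 4(ii).* Suppose that $F$ exists. We claim that every complementary system on a separable Hilbert space satisfies

$$F(c_3-c_1,\ c_3-c_2)=c_3.\tag{15}$$

The two systems of Lemma 13 give the same left side but different right sides, so this will finish the proof.

Consider first matrices. Put $a_j=c_3-c_j$ and $x=(a_1,a_2)$. The pair $x$ is the average of the abelian pairs $(-3c_1,0)$, $(0,-3c_2)$ and $(3c_3,3c_3)$, at which $f$ takes the values $0$, $0$ and $3c_3$. By convexity, $\operatorname{Tr}F(x)\le\operatorname{Tr}c_3$. On the other hand $F(x)\ge a_j$ and $a_jp_j=c_3p_j$, so

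$$0\le\sum_j\operatorname{Tr}\big((F(x)-a_j)p_j\big)=\operatorname{Tr}F(x)-\operatorname{Tr}c_3\le0.$$

Each term therefore vanishes, which forces $F(x)p_j=a_jp_j=c_3p_j$. Summing over $j$ gives (15).

In general, choose increasing finite-dimensional subspaces $H_N$ with dense union, such that $\bigcup_N(H_N\cap\ker p_j)$ is dense in $\ker p_j$ for each $j$. Let $P_N$ and $Q_{Nj}$ be the projections onto $H_N$ and $H_N\cap\ker p_j$. The operators $Q_{Nj}c_jQ_{Nj}$ and $P_Np_jP_N$ form a complementary system on $H_N$, for which (15) holds.

Since the range of $c_j$ lies in $\ker p_j$, we have $Q_{Nj}c_jQ_{Nj}\to c_j$ strongly. The function $F$ respects direct sums and vanishes at $0$. Being a uniform limit of polynomials on the square, it is also strongly continuous there. Hence (15) passes to the limit. $\square$

## 14. Remark

The unrestricted Jensen trace inequality would read

$$\operatorname{Tr}F(\Phi(x))\le\operatorname{Tr}\Phi(F(x))\tag{16}$$

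for all tuples $x$ and all unital completely positive maps $\Phi$ between finite-dimensional algebras. With $\Phi(a\oplus b)=ta+(1-t)b$ it gives convexity, and with $\Phi$ a state it gives $F(x)\in Z_f(x)$. By Theorem 4(ii), no extension of $\max(\lambda_1,\lambda_2,0)$ satisfies (16). So the assumption in Corollary 11(ii) that $x$ is abelian cannot be dropped, however $F$ is chosen.

The obstruction is one of continuity. In each finite-dimensional algebra one may choose an element of least trace in $Z_f(x)$, taking $f(x)$ when $x$ is abelian, and by 6(b) this choice satisfies (16). Theorem 4(ii) shows that it need not come from a noncommutative function. Theorem 2 shows that its trace always does.
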